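\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}

\title{Subgroup Lattices Need Not Be Wedges of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We disprove Shareshian's conjecture that every open interval in the subgroup lattice of a finite group has the homotopy type of a wedge of spheres. The subgroup lattice of $L_2(p)$ has torsion in its homology for a set of primes $p$ of positive density, and so do those of infinitely many alternating groups.
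\end{abstract}

\noindent{\bf MSC classification:} 20D30 (primary); 05E45, 06A11, 11R52, 20D06, 20E08 (secondary).

\medskip

\noindent{\bf Key words:} subgroup lattice, M\"obius function, order complex, arithmetic group, product of trees.

\section{Introduction}\label{Intro}

Hall~\cite{Hal} showed that the generating tuples of a finite group $G$ can be counted by means of the M\"obius function $\mu_G$ of its subgroup lattice, and that the values of this function are alternating sums of numbers of chains. In topological language, if $H<G$ then
\begin{equation}\label{euler}
\mu_G(H)=\tilde\chi\bigl(\Delta(H,G)\bigr).
\end{equation}
Here $\tilde\chi$ is the reduced Euler characteristic, and $\Delta(H,G)$ is the simplicial complex whose simplices are the chains of subgroups lying strictly between $H$ and $G$. We write $\Delta(G)$ for $\Delta(1,G)$.

Hall computed $\mu_G$ for the simple groups $L_2(p)=PSL_2(p)$. Later calculations include those of Downs~\cite{Dow} for $L_2(q)$, of Downs and Jones~\cite{DJ} for the Suzuki groups, and of Pierro~\cite{Pie} for the small Ree groups. The answers are strikingly simple: for instance, $\mu_G(1)=\mu(e)|G|$ when $G=Sz(2^e)$. Equation~(\ref{euler}) suggests that the complexes themselves should be equally simple, and there is evidence for this:
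\begin{itemize}
\item if $G$ is solvable then each $\Delta(H,G)$ is homotopy equivalent to a wedge of spheres, possibly a point (Kratzer and Th\'evenaz~\cite{KT});
\item for several families of minimal simple groups, including $Sz(2^e)$ with $e$ prime, $\Delta(G)$ is homotopy equivalent to a wedge of $|G|$ circles (Shareshian~\cite{Sh01});
\item $\Delta(L_2(7))$ is homotopy equivalent to a wedge of $48$ circles and $48$ two-dimensional spheres (Kramarev and Lokutsievskiy~\cite{KL}).
\end{itemize}

In 2003 Shareshian~\cite{Sh03} conjectured that $\Delta(H,G)$ is {\sl always\/} homotopy equivalent to a wedge of spheres. He reduced the problem to almost simple groups and to groups with a complemented non-abelian minimal normal subgroup. The conjecture would imply that some finite lattices are not intervals in the subgroup lattice of any finite group. By a theorem of P\'alfy and Pudl\'ak~\cite{PP}, some finite lattice would then fail to be the congruence lattice of a finite algebra.

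Our purpose is to show that the conjecture is false, and that it fails in the family which Hall first studied. The main results are stated in \S\ref{results}. Theorem~\ref{torsion} gives a set of primes $p$ of positive density, the least being $337$, for which
\[H_1\bigl(\Delta(L_2(p));\Z\bigr)\quad\hbox{has an element of order }2.\]
Theorem~\ref{pione} deals with a second set of primes. It expresses the fundamental group of $\Delta(L_2(p))$ as the free product of a free group and a finite group, which is non-trivial for $p=103$ and is almost always very large. Either phenomenon is impossible for a wedge of spheres. For all these primes Hall's value of $\mu_G(1)$ is $0$, so the M\"obius function detects neither of them. In Section~\ref{Alt} we deduce that $\Delta(A_d)$ has torsion in its homology for $d=338$ and for infinitely many other degrees $d$.

For the smaller complexes formed by the subgroups of $\ell$-power order, with $\ell$ a fixed prime, torsion was found by Shareshian~\cite{Sh04} and a non-free fundamental group by Minian and Piterman~\cite{MP}. Those complexes are not intervals in subgroup lattices. Our examples are all connected, so they do not affect the weaker conjecture about certain disconnected intervals studied by Aschbacher~\cite{Asc}.

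The method is as follows. In Section~\ref{Red} we show that, apart from some circles, the topology of $\Delta(L_2(p))$ is carried by the octahedral subgroups, their subgroups, and the centralisers of involutions. In Section~\ref{Arith} we lift the octahedral subgroups to the group $SO_3(\Z[\sqrt2,1/6])$. This group acts on a product of two trees, and every cell has a non-trivial stabiliser. The lifted complex is therefore contractible, and Margulis's normal subgroup theorem shows that its quotient by a congruence subgroup has a finite fundamental group. Sections~\ref{Fund} and~\ref{Tors} show that this finite group is visible in $\Delta(L_2(p))$. Reducing an action on a building modulo a prime, in order to study a finite group, is an idea used by Kantor~\cite{Kan}. The comparison of a complex with its poset of stabilisers follows Brown~\cite[Chapter~IX]{Bro}.

\section{The groups $L_2(p)$ and their subgroups}

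Throughout the paper $G=L_2(p)$ and $G^*=PGL_2(p)$, where $p>7$ is a prime satisfying
\begin{equation}\label{standing}
p\equiv\pm1\bmod 8,\qquad p\equiv\pm2\bmod 5.
\end{equation}
One of the integers $(p\pm1)/2$ is divisible by $4$. We call it $m$, and we call the other one, which is odd, $m'$. We write $D_{2k}$ for a dihedral group of order $2k$, and $V_4$ for a four-group. A poset is identified with its complex of chains.

\subsection{The groups as rotation groups}\label{defn}

Hamilton's quaternions over $\F_p$ form an algebra isomorphic to $M_2(\F_p)$, with the norm corresponding to the determinant. Conjugation on the pure quaternions identifies $G^*$ with the group $SO_3(\F_p)$ of the form $x_1^2+x_2^2+x_3^2$. The subgroup $G$ consists of the rotations induced by quaternions whose norm is a non-zero square. If $g$ is induced by a quaternion with real part $a$ and norm $\nu$, then $1+{\rm tr}\,g=4a^2/\nu$. Thus, provided ${\rm tr}\,g\ne-1$,
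\begin{equation}\label{spinor}
g\in G\quad\hbox{if and only if}\quad 1+{\rm tr}\,g\ \hbox{ is a square.}
\end{equation}

The following rotations are defined over $\Z[\sqrt2,1/6]$. We use the same symbols for their images over $\F_p$, having chosen a square root of $2$ there.
\begin{itemize}
\item $O\cong S_4$ is the group of signed permutation matrices of determinant $1$. It is induced by the binary octahedral group, whose elements have norm $1$, so $O\le G$.
\item $r$ is the rotation through $\pi/4$ about the axis $(1,0,0)$. It is induced by a quaternion of norm $2+\sqrt2$. We put $t_0=r^4$.
\item $z$ is the half-turn about the axis $(1,1,1)$. It is induced by a quaternion of norm $3$.
\end{itemize}
The element $r$ normalises a subgroup $D_8$ of $O$ and transposes its two four-groups. The element $z$ centralises a subgroup $S_3$ of $O$.

\subsection{Basic properties}\label{basic}

The following facts are classical; see~\cite[Chapter~XII]{Dic} or~\cite[\S II.8]{Hup}.

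\begin{enumerate}
\item Each non-identity element of $G$ lies in a unique maximal cyclic subgroup, of order $p$, $m$ or $m'$.

\item The maximal subgroups of $G$ are the $p+1$ Borel subgroups, which are Frobenius groups $C_p\rtimes C_{(p-1)/2}$, one class of subgroups $D_{2m}$, one class of subgroups $D_{2m'}$, and two classes of {\sl octahedral\/} subgroups $S_4$.

\item The involutions $t\in G$ are all conjugate. The subgroups $D_{2m}$ are their centralisers $C(t)$. We denote the cyclic subgroup of order $m$ in $C(t)$ by $A(t)$.

\item The subgroups of $G$ of any one of the types $V_4$, $S_3$, $D_8$, $A_4$, $S_4$ are conjugate in $G^*$. Their normalisers in $G^*$ are of types $S_4$, $D_{12}$, $D_{16}$, $S_4$, $S_4$ respectively. The four-groups form two classes in $G$, corresponding to the two classes of their normalisers.

\item Each subgroup $S_3$ of $G$ is centralised by a unique involution of $G^*$. It lies in exactly two octahedral subgroups, which this involution transposes. (This follows from~(4) by double counting.)
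\end{enumerate}

\subsection{Some particular subgroups}\label{particular}

Let $\cO$ be the poset of subgroups of even order of the octahedral subgroups of $G$. By \S\ref{basic} it consists of all the subgroups of $G$ of types
\[C_2,\quad C_4,\quad V_4,\quad S_3,\quad D_8,\quad A_4,\quad S_4.\]
For each involution $t$ let $\cO(t)=\{H\in\cO\mid H\le C(t)\}$. Let $\cO^+$ be the poset formed by adjoining all the subgroups $C(t)$ to $\cO$. As a complex, it is obtained from $\cO$ by attaching a cone on each $\cO(t)$.

\subsection{The topology of the subgroup lattice}\label{results}

We can now state the main results. In the first, the congruence mod~$96$ implies that $2$ and $3$ are squares in $\F_p$. Since $(3+\sqrt3)(3-\sqrt3)=6$, the choice of $\sqrt3$ is immaterial.

\begin{thm}\label{torsion}
Let $p$ be a prime such that $p\equiv\pm47\bmod 96$, $p\equiv\pm2\bmod5$, and $3+\sqrt3$ is a square in $\F_p$. Then $H_1(\Delta(L_2(p));\Z)$ has an element of order $2$. These primes have density $1/64$, and the least of them is $337$.
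\end{thm}

For the second, define integers $a_k, b_k$ by $(1+\sqrt{-2})^k=a_k+b_k\sqrt{-2}$. Let $n=n(p)$ be the least positive integer such that $p$ divides $b_{8n}$.

\begin{thm}\label{pione}
Let $G=L_2(p)$, where $p>7$ is a prime and $p\equiv\pm7$ or $\pm17\bmod120$. Then $\pi_1(\Delta(G))$ is the free product of a finite group $K_p$ and a free group of rank
\[|G|\Bigl(\frac16+\frac1{8n}\Bigr)-1.\]
The group $K_{103}$ is non-trivial, and $|K_p|>\exp(p^{1/3})$ for all but $O(x^{2/3})$ of these primes $p\le x$.
\end{thm}

The group $K_p$ is described explicitly in \S\ref{reduction}. When $p=7$ we have $n=1$, and the formula for the rank gives $48$, in agreement with~\cite{KL}.

\section{Reduction to the poset $\cO^+$}\label{Red}

We use the following standard facts; see~\cite{Bjo95, Qui}.
\begin{itemize}
\item[(a)] If $f$ is an order-preserving map from a poset to itself, with $f(x)\ge x$ for all $x$, then the poset is homotopy equivalent to the image of $f$. A poset with a greatest or least element is contractible.
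\item[(b)] If a connected complex $A$ and a contractible complex $B$ meet in a subcomplex with $c\ge1$ components, all contractible, then $A\cup B$ is homotopy equivalent to the wedge of $A$ and $c-1$ circles.
\item[(c)] (Quillen's fibre lemma.) An order-preserving or order-reversing map $f$ of posets is a homotopy equivalence if all the posets $\{x\mid f(x)\ge y\}$ are contractible.
\end{itemize}

\begin{lemma}\label{Ot}
The $2$-groups in $\cO(t)$ form a contractible poset. If $3\nmid m$ then $\cO(t)$ has no other members. If $3\mid m$ then its other members are of type $S_3$, and each of them is comparable in $\cO(t)$ only with its three subgroups of order $2$.
\end{lemma}

\noindent{\sl Proof.} The map $H\mapsto H\langle t\rangle$ sends the poset of $2$-groups in $\cO(t)$ to itself, and its image has least element $\langle t\rangle$, so (a) applies. The rest is clear, since $C(t)\cong D_{2m}$.\hfill$\square$

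\begin{prop}\label{reduce}
The complex $\Delta(G)$ is homotopy equivalent to the wedge of $\cO^+$ and a number of circles. If $3\nmid m$ then $\cO^+\simeq\cO$, and the number of circles is $|G|/6+|G|/2m-1$.
\end{prop}

\noindent{\sl Proof.} The stabiliser of the component of $\cO^+$ containing $\langle t_0\rangle$ contains the distinct maximal subgroups $O$ and $C(t_0)$, so it is $G$. Every member of $\cO^+$ contains a conjugate of $t_0$, so $\cO^+$ is connected. We enlarge it to $\Delta(G)$ in four steps.

\smallskip

(1) Adjoin the subgroups $C$ of order $3$. An octahedral subgroup containing $C$ has just one subgroup $S_3$ containing $C$, and each subgroup $A_4$ lies in just one octahedral subgroup. By \S\ref{basic}(5), the members of $\cO$ containing $C$ therefore form disjoint paths
\[A_4<S_4>S_3<S_4>A_4,\]
one for each subgroup $S_3$ containing $C$. If $3\nmid m$ these paths form the whole link of $C$. If $3\mid m$ there is also one subgroup $C(t)$ containing $C$, joined to the midpoint of each path, and the link is a tree. In either case (b) applies.

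\smallskip

(2) Adjoin the remaining non-trivial subgroups $H$ of the groups $C(t)$. Each has an element of order greater than $4$, so it lies in no octahedral subgroup, and by \S\ref{basic}(1) it lies in just one $C(t)$. The map sending each such $H$ to this $C(t)$, and fixing all the earlier subgroups, satisfies (a). Thus the homotopy type is unchanged.

\smallskip

Our poset is now closed under taking non-trivial subgroups, and so are those which we add next. For such posets, the complex of a union is the union of the complexes.

\smallskip

(3) For each subgroup $D\cong D_{2m'}$ in turn, adjoin the contractible poset of non-trivial subgroups of $D$. Those already present have order $2$, or also $3$ or $6$ if $3\mid m'$. They form a discrete set if $3\nmid m'$, and a tree if $3\mid m'$, so (b) applies.

\smallskip

(4) Do the same for each Borel subgroup. Its subgroups which are already present are the non-trivial subgroups of its $p$ Frobenius complements. These form $p$ contractible components, so (b) applies again. By \S\ref{basic}(2) we have now reached $\Delta(G)$.

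\smallskip

Suppose that $3\nmid m$. Then $\cO^+\simeq\cO$ by Lemma~\ref{Ot}. There are $|G|/2m'$ subgroups of order $3$, each lying in $m'/3$ subgroups $S_3$, so step~(1) contributes $|G|/6-|G|/2m'$ circles. Step~(3) contributes none, and step~(4) contributes $p^2-1$. The stated total follows from $|G|/2m+|G|/2m'=p^2$.\hfill$\square$

\section{An arithmetic group}\label{Arith}

Let $R=\Z[\sqrt2,1/6]$, a principal ideal domain, and let $\Lambda=SO_3(R)$. The algebra of Hamilton's quaternions over $\Q(\sqrt2)$ is ramified at the two real places and nowhere else. The quaternions with coefficients in $R$ form a maximal $R$-order $\cH$. We refer to~\cite{Vig} for the arithmetic of quaternion algebras.

Each element of $\Lambda$ is induced by a quaternion normalising $\cH$. At every prime of $R$ this quaternion is a scalar multiple of a unit, so it can be scaled to lie in $\cH^*$. Thus $\Lambda=\cH^*/R^*$.

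\subsection{The action on a product of trees}

The primes of $\Z[\sqrt2]$ which are inverted in $R$ are $\sqrt2$ and $3$, with residue fields $\F_2$ and $\F_9$. The algebra splits at both. Hence $\Lambda$ acts on the product $X$ of the corresponding Bruhat--Tits trees, which have valencies $3$ and $10$. We regard $X$ as a complex of vertices, edges and squares. Its vertices are the maximal $\Z[\sqrt2]$-orders $\cM$ such that $\cM[1/6]=\cH$.

\begin{lemma}\label{cells}
The group $\Lambda$ acts transitively on the vertices of $X$, and the stabiliser of one of them is $O$. The pointwise stabiliser of every cell of $X$ has even order.
\end{lemma}

\noindent{\sl Proof.} Let $\cM_0$ be a maximal order containing the binary octahedral group. It is a vertex of $X$. Its stabiliser preserves a lattice in a totally definite algebra, so it is finite. It contains the maximal finite subgroup $O$ of $SO_3({\mathbb R})$, so it equals $O$.

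Eichler's mass formula~\cite[Chapter~V]{Vig} states in this case that
\[\sum_I\frac1{|\cM_I^*:\Z[\sqrt2]^*|}=\frac12\,\zeta_{\Q(\sqrt2)}(-1)=\frac1{24},\]
where $I$ runs over the classes of right ideals of $\cM_0$ and $\cM_I$ is the left order of $I$. The principal class already contributes $1/24$, so every right ideal is principal. For any vertex $\cM$ we therefore have $\cM\cM_0=w\cM_0$ for some $w$. Inverting $6$ shows that $w\in\cH^*$, and taking left orders gives $\cM=w\cM_0w^{-1}$. This proves transitivity.

It remains to consider the squares containing $\cM_0$. Each is specified by one neighbour in each tree. An element of order $3$ in $O$ permutes the three neighbours in the first tree cyclically, since the subgroup of $PGL_2(\Z_2[\sqrt2])$ fixing a vertex and all its neighbours is a pro-$2$ group. Each of these neighbours therefore has stabiliser $D_8$ in $O$.

The ten neighbours in the second tree correspond to the points of the conic $x_1^2+x_2^2+x_3^2=0$ over $\F_9$. They form two orbits of $O$, namely the four points $[1,\pm1,\pm1]$ and the six images of $[1,\sqrt{-1},0]$. Their stabilisers have orders $6$ and $4$. A subgroup of order $6$ or $4$ in $O$ meets a subgroup of index $3$ non-trivially. Thus every square has a non-trivial $2$-group as its pointwise stabiliser.\hfill$\square$

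\medskip

Let $\tO$ be the poset of subgroups of even order of the conjugates of $O$ in $\Lambda$.

\begin{prop}\label{contract}
The poset $\tO$ is contractible.
\end{prop}

\noindent{\sl Proof.} By Lemma~\ref{cells}, sending each cell to its pointwise stabiliser gives an order-reversing map from the poset of cells of $X$ to $\tO$. Each $H\in\tO$ fixes a vertex, so the cells which it fixes pointwise form the product of two non-empty subtrees. This product is contractible, so $\tO\simeq X$ by Quillen's fibre lemma. Finally, $X$ is contractible.\hfill$\square$

\subsection{The centraliser of an involution}\label{cent}

The involutions of $O$ are all conjugate in $\langle O,r\rangle$, so every involution in a member of $\tO$ is conjugate in $\Lambda$ to $t_0$. The centraliser of $t_0$ in $\Lambda$ has a subgroup $T$ of index $2$, consisting of the rotations about the axis $(1,0,0)$. Its other elements are half-turns.

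We identify $T$ with the group of elements $u\in R[i]$ satisfying $u\bar u=1$. Here $R[i]=\Z[e^{\pi i/4},1/6]$. In $\Z[e^{\pi i/4}]$ there is one prime above $2$, and the two primes above $3$ are generated by $\alpha=1+\sqrt{-2}$ and $\bar\alpha$. Put $\zeta=\alpha/\bar\alpha$. After division by a power of $\zeta$, any $u\in T$ becomes an algebraic integer whose conjugates all have absolute value $1$, and hence a root of unity. Thus
\[T=\langle r\rangle\times\langle\zeta\rangle\cong C_8\times\Z.\]

\subsection{Reduction modulo $p$}\label{reduction}

Our choice of $\sqrt2\in\F_p$ determines a prime $\fp$ of $R$ with $R/\fp=\F_p$. Let $\rho:\Lambda\to G^*$ be reduction mod~$\fp$, and let $N$ be its kernel. The image of $\rho$ contains the two maximal subgroups $O$ and $O^z$ of $G$, so it contains $G$. Since $\rho$ is injective on each conjugate of $O$, it induces a simplicial map $\tO\to\cO$. This factors through the orbit space
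\[Z=N\backslash\tO,\]
whose cells are the $N$-orbits of chains in $\tO$.

A half-turn has trace $-1$, so it is not in $N$. Hence $C_N(t_0)=T\cap N$. The group $\rho(T)$ is cyclic, and $\rho(r)$ has order $8$. Thus $\rho(\zeta)^k\in\langle\rho(r)\rangle$ if and only if $\rho(\zeta)^{8k}=1$, that is, if and only if $p\mid b_{8k}$. It follows that $T\cap N$ is infinite cyclic, of index $8n$ in $T$, with a generator
\begin{equation}\label{u}
u=\eta\,\zeta^n,\qquad\eta^8=1.
\end{equation}
Let $N_0$ be the normal closure of $u$ in $\Lambda$, and define
\[K_p=N/N_0.\]

\begin{prop}\label{finite}
The fundamental group of $Z$ is isomorphic to $K_p$, and this group is finite.
\end{prop}

\noindent{\sl Proof.} Armstrong's theorem~\cite{Arm} states that if a group acts simplicially on a simply connected complex, then the fundamental group of the orbit space is the quotient of that group by the subgroup generated by the elements with fixed points. By Proposition~\ref{contract} it applies to the action of $N$ on $\tO$.

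An element $g\in N$ has a fixed point if and only if it normalises some $H\in\tO$. In that case $[g,H]\le N\cap H=1$, so $g$ centralises a conjugate of $t_0$. The elements with fixed points are therefore the $\Lambda$-conjugates of the elements of $C_N(t_0)=\langle u\rangle$. These generate $N_0$, so $\pi_1(Z)\cong K_p$.

Margulis's normal subgroup theorem~\cite[Chapter~VIII]{Mar} concerns an $S$-arithmetic subgroup of an absolutely almost simple group over a number field, with $S$ finite. It states that if the local ranks at the places in $S$ have sum at least $2$, then every normal subgroup is finite or of finite index. For $\Lambda$ the local rank is $1$ at each of the primes $\sqrt2$ and $3$. Since $N_0$ is infinite, it has finite index in $\Lambda$.\hfill$\square$

\section{Calculating the fundamental group}\label{Fund}

In this section we prove Theorem~\ref{pione}. Its hypothesis is equivalent to~(\ref{standing}) together with $3\nmid m$. Then $p\equiv\pm5\bmod12$, so $3$ is not a square in $\F_p$. Thus $\rho(z)\notin G$, and $\rho(\Lambda)=G^*$.

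\subsection{The free product decomposition}

\begin{lemma}\label{ZtoO}
The poset $\cO$ is homotopy equivalent to the wedge of $Z$ and $|G|/8n-|G|/2m$ circles.
\end{lemma}

\noindent{\sl Proof.} The members of $\tO$ of any one isomorphism type are conjugate in $\Lambda$: they are already conjugate to subgroups of $O$, and $r$ fuses the two classes of four-groups of $O$ and its two classes of involutions. The members of $\cO$ of any one type are conjugate in $G^*=\rho(\Lambda)$. Hence $\tO\to\cO$ is onto.

Let $H\in\tO$ be non-cyclic. Then $\rho$ maps $N_\Lambda(H)$ onto $N_{G^*}(\rho(H))$. Indeed, by \S\ref{basic}(4) the latter group is, up to conjugacy, the image of $O$, of $\langle S_3,z\rangle$ or of $\langle D_8,r\rangle$. If $\rho(H^g)=\rho(H)$ for some $g\in\Lambda$, it follows that $g\in N_\Lambda(H)N$. Thus the members of $\tO$ with image $\rho(H)$ form a single $N$-orbit. Since $\rho$ is injective on $H$, the map $Z\to\cO$ is a bijection on those cells which are given by chains with a non-cyclic greatest member.

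In both $Z$ and $\cO$ the remaining cells form a disjoint union of closed edges $C_2<C_4$, because each involution concerned lies in a unique cyclic subgroup of order $4$. In $\cO$ there are $|G|/2m$ such edges. By \S\S\ref{cent} and~\ref{reduction}, the number in $Z$ is
\[|G^*:\rho(C_\Lambda(t_0))|=\frac{2|G|}{16n}=\frac{|G|}{8n}.\]
Thus $\cO$ is obtained from the connected complex $Z$ by identifying some disjoint edges with each other. Up to homotopy, each identification adds one circle.\hfill$\square$

\medskip

Lemma~\ref{ZtoO} and Proposition~\ref{reduce} show that $\Delta(G)$ is homotopy equivalent to the wedge of $Z$ and $|G|/6+|G|/8n-1$ circles. With Proposition~\ref{finite}, this proves the first assertion of Theorem~\ref{pione}.

\subsection{The order of $K_p$}

Write the rotation $u$ in~(\ref{u}) as $w/\bar w$, where $w=A+Bi$ is a unit of $R[i]$ and $A,B\in R$. Since $u-1=2Bi/\bar w$, this rotation is trivial modulo an ideal of $R$ if and only if that ideal contains $B$. Put $\fa=BR$. Then $\fa\subseteq\fp$, and $N_0$ lies in the kernel of reduction mod~$\fa$.

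\begin{lemma}\label{lower}
We have $|K_p|\ge|R/\fa|/p$.
\end{lemma}

\noindent{\sl Proof.} We have $\cH/\fa\cH\cong M_2(R/\fa)$. The algebra splits at the inverted primes, so by strong approximation~\cite[Chapter~III]{Vig} the elements of norm $1$ in $\cH$ map onto $SL_2(R/\fa)$. Lift each upper unitriangular matrix whose off-diagonal entry is in $\fp/\fa$. This gives $|\fp/\fa|$ elements of $N$ with distinct images in $SO_3(R/\fa)$, and hence distinct images in $K_p$.\hfill$\square$

\medskip

Let $p=103$. We have
\[\alpha^8=17+56\sqrt2\,i,\qquad\alpha^{13}=1249-131\sqrt2\,i.\]
The element $\beta=1-(1+\sqrt2)i$ is a unit of $R[i]$, and $\beta/\bar\beta$ is an eighth root of unity. The imaginary part of $w=\alpha^{13}\beta$ is $B=-(1249+1380\sqrt2)$, whose norm is
\[1249^2-2\cdot1380^2=-7\cdot103\cdot3119.\]
Choose $\fp$ to be the prime above $103$ which contains $B$. Then $w/\bar w\in T\cap N$, so $n$ divides $13$. Since $103\nmid b_8=56$ we have $n=13$, and so $u=w/\bar w$. Lemma~\ref{lower} now gives $|K_{103}|\ge7\cdot3119$.

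For general $p$ we use a standard consequence of Roth's theorem~\cite[Chapter~6]{BG}, applied to the approximation of $0$, $1$ and $\infty$. If $u$ runs through the $S$-units of a number field, and $H(u)$ is the multiplicative height relative to that field, then the prime-to-$S$ part of $u-1$ has norm $H(u)^{1+o(1)}$ as $H(u)\to\infty$. Here $H(\eta\zeta^n)=9^n$, so
\[|R/\fa|^2=|R[i]/(u-1)|=9^{(1+o(1))n}.\]
Hence $|K_p|\ge2^n/p$ whenever $n$ is sufficiently large.

Each prime with $n(p)\le y$ divides the non-zero integer $\prod_{k\le y}b_{8k}$. Since $|b_{8k}|\le3^{4k}$, there are $O(y^2)$ such primes. Take $y=2x^{1/3}$, with $x$ large. Then all but $O(x^{2/3})$ of our primes $p\le x$ satisfy
\[|K_p|\ge 4^{x^{1/3}}/x>\exp(p^{1/3}).\]
This completes the proof of Theorem~\ref{pione}.\hfill$\square$

\section{Torsion in homology}\label{Tors}

We now assume the hypotheses of Theorem~\ref{torsion}. The congruence mod~$96$ says that $m\equiv24\bmod48$. We shall construct a double covering of $\cO^+$ whose pull-back to $Z$ is connected.

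\subsection{The two classes of octahedral subgroups}

Since $8\mid m$, the rotation $\rho(r)$ lies in $G$, so $2+\sqrt2$ is a square in $\F_p$. So is $3$, and hence $\rho(z)\in G$. The norm of a unit of $\cH$ is a totally positive unit of $R$. Modulo squares these units are generated by $2+\sqrt2$ and $3$, since the fundamental unit $1+\sqrt2$ has norm $-1$. Therefore
\begin{equation}\label{image}
\rho(\Lambda)=G.
\end{equation}

Let $\cO_1$ consist of the members of $\cO$ lying in a $G$-conjugate of $O$. Define $\cO_2$ similarly, using the other class of octahedral subgroups. The complex $\cO$ is the union of these two subcomplexes, and $G^*\setminus G$ transposes them.

\begin{lemma}\label{classes}
\begin{enumerate}
\item The intersection $\cO_1\cap\cO_2$ consists of the cyclic subgroups of orders $2$ and $4$, so it is a disjoint union of edges.
\item Let $H\le C(t)$ be a subgroup $S_3$ in $\cO_j$, and let $s$ be an involution in $H$. Then $\langle s,t\rangle\in\cO_j$.
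\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} (1) Since $\rho(r)\in G$, the four-groups in $O$ are all conjugate in $G$. Thus the four-groups in $\cO_1$ form one class of $G$, and those in $\cO_2$ form the other. Since $\rho(z)\in G$, the two octahedral subgroups containing a given subgroup $S_3$ are conjugate in $G$. Every non-cyclic member of $\cO$ is of type $S_3$ or contains a four-group, so it lies in just one $\cO_j$. The cyclic members of each order form a single class, so they lie in both.

(2) After conjugation in $G^*$ we may assume that $H\le O$, that $t=z$, and that $s$ is the half-turn about $(0,1,-1)$. This axis is perpendicular to the unit vectors $(1,0,0)$ and $(1,1,1)/\sqrt3$. Let $g$ be the rotation about it which takes the first of these vectors to the second. Then $g$ conjugates the four-group $\langle s,t_0\rangle\le O$ to $\langle s,z\rangle$. Now
\[1+{\rm tr}\,g=2+\frac2{\sqrt3}=\frac23\,(3+\sqrt3)\]
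is a non-zero square by hypothesis, so $g\in G$ by~(\ref{spinor}). Thus $\langle s,z\rangle\in\cO_1$.\hfill$\square$

\subsection{A double covering}

A double covering of a poset is given by a two-element fibre over each member, together with compatible bijections between the fibres over comparable members. We use the following observation twice.

\begin{lemma}\label{three}
Suppose that an automorphism of order $3$ of a double covering fixes two vertices of the base, and cyclically permutes three paths joining them. Then these three paths induce the same bijection between the two fibres.
\end{lemma}

\noindent{\sl Proof.} The automorphism permutes the three bijections cyclically, and it acts trivially on each of the two fibres, since they have only two elements.\hfill$\square$

\begin{prop}\label{cover}
There is a double covering $F$ of $\cO^+$ whose restriction to $\cO_1$ is $G$-equivariant, such that $\rho(r)$ transposes the two points over $\langle t_0\rangle$.
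\end{prop}

\noindent{\sl Proof.} We construct $F$ in five steps, the first three being $G$-equivariant.

\smallskip

(1) Let $\mathcal V$ be the graph formed by the subgroups of order $2$ and the four-groups in $\cO_1$. The normaliser of a four-group is transitive on its involutions. Hence the four-groups in $\cO_1$ containing a given involution $t$ form one orbit of $C(t)$. They also form one orbit of $A(t)$, with stabiliser $C_4$. Since $8\mid m$, this stabiliser lies in the subgroup of squares in $A(t)$. That subgroup therefore has two orbits on these four-groups, and we take the two orbits as the fibre over $\langle t\rangle$.

Over each four-group $V$ take the fibre $\{+,-\}$, with $G$ preserving the signs. If $t\in V$, match the orbit containing $V$ with $+$ and the other orbit with $-$. This defines a $G$-equivariant covering of $\mathcal V$. Since $16\nmid m$, the element $\rho(r)$ of order $8$ is not a square in $A(t_0)$, so it transposes the two points over $\langle t_0\rangle$.

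\smallskip

(2) Let $H\in\cO_1$ be of any type except $S_3$. The members of $\mathcal V$ contained in $H$ form a tree. For $H\cong S_4$, for instance, the normal four-group is joined to its three subgroups of order $2$; each of these is joined to one further four-group, which has two new subgroups of order $2$. The other cases give subtrees of this tree. Take the two sections of the covering over this tree as the fibre over $H$. Restriction of sections provides compatible bijections, and this extends the covering in~(1).

\smallskip

(3) Let $H\in\cO_1$ be of type $S_3$. By \S\ref{basic}(5) its link consists of three paths joining two octahedral subgroups, one through each subgroup of order $2$ in $H$. Apply Lemma~\ref{three} to an element of order $3$ in $H$. It shows that the covering is trivial over the link, and we take its two sections there as the fibre over $H$. We now have a $G$-equivariant covering of $\cO_1$.

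\smallskip

(4) By Lemma~\ref{classes}(1) this covering is trivial over $\cO_1\cap\cO_2$. Choose any trivialisation there, and use it to attach the trivial covering of $\cO_2$. This gives a covering of $\cO$.

\smallskip

(5) To extend the covering to $\cO^+$, we must show that it is trivial over each $\cO(t)$. By Lemma~\ref{Ot}, it is sufficient to show that for each subgroup $H\cong S_3$ of $C(t)$ the three paths
\[H>\langle s\rangle<\langle s,t\rangle>\langle t\rangle,\qquad s\hbox{ an involution in }H,\]
induce the same bijection of fibres. By Lemma~\ref{classes}(2) these paths all lie in $\cO_1$ or all lie in $\cO_2$. In the first case we apply Lemma~\ref{three} to an element of order $3$ in $H$. In the second case the covering is trivial by~(4).\hfill$\square$

\subsection{Proof of Theorem~\ref{torsion}}

By~(\ref{image}), $\rho$ maps $\tO$ into $\cO_1$. The pull-back $\widetilde F$ of $F$ to $\tO$ is therefore a $\Lambda$-equivariant double covering. Since $\tO$ is contractible, $\widetilde F$ consists of two disjoint sheets, which $\Lambda$ permutes by means of a homomorphism $\varepsilon:\Lambda\to\{\pm1\}$.

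The element $r$ fixes the vertex $\langle t_0\rangle$ and transposes the points over it, so $\varepsilon(r)=-1$. Since $\Lambda/N\cong G$ is perfect, $\varepsilon$ is non-trivial on $N$. Thus the pull-back $N\backslash\widetilde F$ of $F$ to $Z$ is connected.

Let $\omega:H_1(\cO^+;\Z)\to\Z/2$ be the monodromy of $F$. We have shown that $\omega$ is non-zero on the image of $H_1(Z;\Z)$. By Proposition~\ref{finite} this image is finite, so it has even order. Hence $H_1(\cO^+;\Z)$ has an element of order $2$. By Proposition~\ref{reduce}, so has $H_1(\Delta(G);\Z)$.

It remains to count the primes. The congruences specify four of the $128$ classes of units mod~$480$. The normal closure of $\Q(\sqrt{3+\sqrt3})$ has Galois group $D_8$. Its maximal abelian subfield is $\Q(\sqrt2,\sqrt3)$, in which all these primes split. By Chebotarev's theorem, half of the primes in each of the four classes satisfy the last condition, giving density $1/64$.

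The first two primes satisfying the congruences are $47$ and $337$. In $\F_{47}$ we have $3=12^2$, and $3+12$ is not a square. In $\F_{337}$ we have $3=45^2$ and $3+45=180^2$. Thus $337$ is the least prime satisfying all the conditions.\hfill$\square$

\section{Application to alternating groups}\label{Alt}

The torsion in Theorem~\ref{torsion} can be moved to any positive degree. If $\ell$ is a prime not dividing the order of a non-trivial group $H$, then the subgroup lattice of $H\times C_\ell$ is the product of that of $H$ and a chain with two elements. Hence $\Delta(H\times C_\ell)$ is homotopy equivalent to the suspension of $\Delta(H)$. Repeating this gives counterexamples to the conjecture which are as highly connected as we wish.

The torsion also passes to other simple groups. By the count above, the hypotheses of the next theorem hold for a set of primes of density $1/128$, including $p=337$.

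\begin{thm}\label{alt}
Let $p$ satisfy the hypotheses of Theorem~\ref{torsion}, with $p\equiv1\bmod4$. Then the suspension of $\Delta(L_2(p))$ is, up to homotopy, a wedge summand of $\Delta(A_{p+1})$. In particular, $H_2(\Delta(A_{p+1});\Z)$ has an element of order $2$.
\end{thm}

\noindent{\sl Proof.} Let $d=p+1$, and embed $G$ in $A_d$ by its action on the projective line. A transitive subgroup has order divisible by $d$. By \S\ref{basic}(2), the only candidates among the proper subgroups of $G$ are the groups $D_{2m'}$ of order $d$. These are not regular, since involutions have fixed points when $p\equiv1\bmod4$. Thus every proper subgroup of $G$ is intransitive.

The primitive groups of degree $d$ which contain a $(d-1)$-cycle, but do not contain $A_d$, are known~\cite[Theorem~1.2]{Jon}. They are affine groups of prime power degree, Mathieu groups of degree $12$ or $24$, and the groups $L_2(d-1)$ and $PGL_2(d-1)$ with $d-1$ prime. Here $d\equiv2\bmod4$, and $PGL_2(p)$ contains an odd permutation, so $G$ is maximal in $A_d$. Therefore $\Delta(A_d)$ is obtained from the subcomplex $\Delta'$ omitting the vertex $G$ by attaching a cone on $\Delta(G)$.

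The inclusion $\Delta(G)\to\Delta'$ factors through the poset $\mathcal I$ of non-trivial intransitive subgroups of $A_d$. Send each member of $\mathcal I$ to the group of all even permutations preserving each of its orbits. By fact~(a) of Section~\ref{Red}, $\mathcal I$ is homotopy equivalent to the poset of those partitions of a $d$-element set which have at least $2$ and at most $d-2$ parts. This is a rank-selected subposet of a geometric lattice, so it is shellable~\cite{Bjo80}. It has dimension $d-4$, and hence it is $(d-5)$-connected.

Now $\dim\Delta(G)<\log_2|G|<d-5$, so the inclusion $\Delta(G)\to\Delta'$ is null-homotopic. It follows that $\Delta(A_d)$ is homotopy equivalent to the wedge of $\Delta'$ and the suspension of $\Delta(G)$. Theorem~\ref{torsion} gives the last assertion.\hfill$\square$

\medskip

We have not exhibited torsion of odd order. It would occur for any prime in Theorem~\ref{pione} with $\fa\subseteq\fp^2$: the proof of Lemma~\ref{lower} shows that $K_p$ would then map onto a non-trivial elementary abelian $p$-group. This is a condition of Wieferich type, and we do not know a prime which satisfies it.

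\begin{thebibliography}{99}

\bibitem{Arm} M.~A.~Armstrong, On the fundamental group of an orbit space, {\sl Proc. Cambridge Philos. Soc.} 61 (1965), 639--646.

\bibitem{Asc} M.~Aschbacher, On intervals in subgroup lattices of finite groups, {\sl J. Amer. Math. Soc.} 21 (2008), 809--830.

\bibitem{Bjo80} A.~Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, {\sl Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{Bjo95} A.~Bj\"orner, Topological methods, in {\sl Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BG} E.~Bombieri and W.~Gubler, {\sl Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Bro} K.~S.~Brown, {\sl Cohomology of Groups}, Springer, 1982.

\bibitem{Dic} L.~E.~Dickson, {\sl Linear Groups}, Teubner, 1901.

\bibitem{Dow} M.~L.~N.~Downs, The M\"obius function of $PSL_2(q)$, with application to the maximal normal subgroups of the modular group, {\sl J. London Math. Soc.} 43 (1991), 61--75.

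\bibitem{DJ} M.~Downs and G.~A.~Jones, The M\"obius function of the Suzuki groups, with applications to enumeration, arXiv:1404.5470.

\bibitem{Hal} P.~Hall, The Eulerian functions of a group, {\sl Quart. J. Math.} 7 (1936), 134--151.

\bibitem{Hup} B.~Huppert, {\sl Endliche Gruppen I}, Springer, 1967.

\bibitem{Jon} G.~A.~Jones, Primitive permutation groups containing a cycle, {\sl Bull. Aust. Math. Soc.} 89 (2014), 159--165.

\bibitem{Kan} W.~M.~Kantor, Some exceptional $2$-adic buildings, {\sl J. Algebra} 92 (1985), 208--223.

\bibitem{KL} I.~P.~Kramarev and L.~V.~Lokutsievskiy, Homotopy types of group lattices, arXiv preprint.

\bibitem{KT} C.~Kratzer and J.~Th\'evenaz, Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini, {\sl Comment. Math. Helv.} 60 (1985), 85--106.

\bibitem{Mar} G.~A.~Margulis, {\sl Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

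\bibitem{MP} E.~G.~Minian and K.~I.~Piterman, The fundamental group of the $p$-subgroup complex, {\sl J. London Math. Soc.} 103 (2021), 449--469.

\bibitem{PP} P.~P.~P\'alfy and P.~Pudl\'ak, Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups, {\sl Algebra Universalis} 11 (1980), 22--27.

\bibitem{Pie} E.~Pierro, The M\"obius function of the small Ree groups, arXiv:1410.8702.

\bibitem{Qui} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, {\sl Adv. Math.} 28 (1978), 101--128.

\bibitem{Sh01} J.~Shareshian, On the shellability of the order complex of the subgroup lattice of a finite group, {\sl Trans. Amer. Math. Soc.} 353 (2001), 2689--2703.

\bibitem{Sh03} J.~Shareshian, Topology of order complexes of intervals in subgroup lattices, {\sl J. Algebra} 268 (2003), 677--686.

\bibitem{Sh04} J.~Shareshian, Hypergraph matching complexes and Quillen complexes of symmetric groups, {\sl J. Combin. Theory Ser. A} 106 (2004), 299--314.

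\bibitem{Vig} M.-F.~Vign\'eras, {\sl Arithm\'etique des Alg\`ebres de Quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\end{thebibliography}

\end{document}
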